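\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Single and double sums for every real quadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lovejoy and Osburn found twelve $q$-hypergeometric double sums which count ideals of $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt6)$ with norm in certain arithmetic progressions. We give one explicit family of double sums whose dissections count the ideals in every narrow ideal class, and in every ray class of finite modulus, of every real quadratic field. We also show that every real quadratic field has a character, not factoring through the norm, whose theta series is a finite combination of single sums. These sums are specializations of one two-variable series, and we determine exactly which characters it reaches.
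\end{abstract}

\maketitle

\section{Introduction}

The coefficients of Ramanujan's series
\[
\sigma(q):=\sum_{n\ge0}\frac{q^{\binom{n+1}{2}}}{(-q)_n}
\]
are signed counts of ideals in $\Z[\sqrt6]$. Andrews, Dyson and Hickerson \cite{adh} proved this in 1988, and Cohen \cite{cohen} went on to attach a Maass waveform to $\sigma(q)$. We always take $0<|q|<1$ and write
\[
(a)_n=(a;q)_n:=(1-a)(1-aq)\cdots(1-aq^{n-1}).
\]
Real quadratic fields are viewed inside $\mathbb{R}$, the conjugate of $\alpha$ is $\alpha'$, and $\chi_D$ is the quadratic Dirichlet character of discriminant $D$.

Single sums behaving like $\sigma(q)$ were later found for $\Q(\sqrt2)$ and $\Q(\sqrt3)$ in \cite{bk,cflz,lo-over}. For instance, it follows from \cite{cflz} that
\[
\cZ_2(q):=\sum_{n\ge1}\frac{q^n(-q^2;q^2)_{n-1}}{(-q;q^2)_n}
\qquad\text{satisfies}\qquad
q^{-1}\cZ_2(q^8)=\frac12\sum_{\substack{\fa\subset\Z[\sqrt2]\\ N(\fa)\equiv7\ (8)}}q^{N(\fa)}.
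\]
Such identities come from \emph{Bailey pairs}. We only need pairs relative to $1$, that is, sequences $(\alpha_n,\beta_n)_{n\ge0}$ with
\begin{equation}\label{pairdef}
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q)_{n-r}(q)_{n+r}}.
\end{equation}

Lovejoy and Osburn \cite{lo} used Bailey pairs to construct twelve double sums, four for each of $\Q(\sqrt2)$, $\Q(\sqrt3)$ and $\Q(\sqrt6)$. Each one counts the ideals whose norm lies in a fixed progression, in two cases with a condition on the sign of the norm of a generator. Bringmann and Nazaroglu \cite{bn} proved that the twelve sums give quantum modular forms. The closest work that we know on other fields is by Bringmann, Lovejoy and Rolen \cite{blr}. Their $k$-fold sums give Maass cusp forms for infinitely many fields, but $k$ grows with the field, and the corresponding characters are not identified there.

In this paper we treat all real quadratic fields with at most two summations. For a real quadratic field $K$ and $M\ge1$, let $\Cl_M(K)$ be the group of fractional ideals prime to $M$, modulo the principal ideals $(\alpha)$ with $\alpha\equiv1\pmod M$ and $N(\alpha)>0$. Thus $\Cl_1(K)$ is the narrow class group, and $\Cl_M(K)$ maps onto the ray class group of finite modulus $M$. The class of an ideal determines its norm modulo $M$. For $A\in\Cl_M(K)$, let $r_A(m)$ be the number of integral ideals of norm $m$ in $A$.

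For integers $t\ge2$ and $0\le a<2t-2$, define
\[
L_{t,a}(q):=\sum_{n\ge1}\ \sum_{-n\le k\le n-1}
\frac{(q^{2t};q^{2t})_{n-1}\,q^{tn+k^2+(t-a)k}}{(-q^t;-q^t)_{n-k-1}(-q^t;-q^t)_{n+k}}
=:\sum_{e}\lambda_{t,a}(e)q^e .
\]
Our first result is that each of these double sums counts ideals.

\begin{theorem}\label{thm1}
Let $\delta=t(t-1)$. Then
\begin{equation}\label{thm1eq}
q^{-a^2}L_{t,a}(q^{4t-4})=\sum_{\fa}q^{N(\fa)},
\end{equation}
where $\fa$ runs over the ideals of $\Z[\sqrt\delta]$ having a generator $x+y\sqrt\delta$ of negative norm with $x\equiv a\pmod{2t-2}$ and $y$ even and positive.
\end{theorem}

Every real quadratic field has the form $\Q(\sqrt{t(t-1)})$, by Pell's equation. When $(t,a)=(2,1)$, the series \eqref{thm1eq} is twice the sum of the four series in \cite[Theorem 1.1]{lo}. Our second result is that the same family accounts for every class.

\begin{theorem}\label{thm2}
Let $K$ be any real quadratic field, $D$ its discriminant, $M\ge1$ and $A\in\Cl_M(K)$. Then $\sum_m r_A(m)q^m$ is a finite combination, with positive rational coefficients, of components of dissections of the series $L_{t,a}(q)$.

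Explicitly, let $A_0$ be the class of the ideals $(\alpha)$ with $\alpha\equiv1\pmod M$ and $N(\alpha)<0$. Choose an ideal $\fl\in A_0A^{-1}$ of $\OO_K$ with prime norm $\ell\nmid 2DM$, and positive integers $u,v$ with
\[
u^2-Dv^2=1,\qquad u\equiv1\pmod{2M},\qquad v\equiv0\pmod{2\ell M}.
\]
Let $U$ be the group of units of norm $1$ which are congruent to $1$ modulo $M$, and let $h$ be the index of $\langle(u+v\sqrt D)^2\rangle$ in $U$. Then for all $m\ge1$,
\begin{equation}\label{thm2eq}
r_A(m)=\frac1h\sum_b w_b\,\lambda_{u^2,\,2vb/M}(e_b),\qquad e_b:=\frac{4u^2\ell m+b^2}{DM^2}.
\end{equation}
Here $b$ runs over the integers $0\le b<DvM$ with $e_b\in\Z$ and $b\equiv2+DMe_b\pmod{2M}$, and $w_b$ is $2$ if $\ell\mid b$ and $1$ otherwise.
\end{theorem}

We next ask what one summation can do. If only the norm is prescribed, the answer is easy, because the generating function is a Lambert series. Indeed, for $D\mid P$ two classical formulas (see Section 2) give
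\begin{equation}\label{lambert}
\sum_{\substack{\fa\subset\OO_K\\ N(\fa)\equiv m_0\ (P)}}q^{N(\fa)}
=\sum_{\substack{1\le i,j\le P\\ ij\equiv m_0\ (P)}}\chi_D(i)\,q^{ij}\,\mathcal{Y}(q^{Pi},q^{Pj};q^{P^2}),
\end{equation}
where
\[
\mathcal{Y}(x,y;q):=\sum_{n\ge0}\frac{(q)_n(-xy)^nq^{\binom n2}}{(x)_{n+1}(y)_{n+1}}.
\]
The real problem is to tell apart ideals of equal norm, as $\sigma(q)$ does. For this we use
\[
\cZ(z;q):=\sum_{n\ge1}\frac{(-z)_n(-q/z)_{n-1}(-q)^n}{(q;q^2)_n},
\]
which deforms $\cZ_2(q)=\cZ(i;-q)/(1+i)$. This sum terminates when $q$ is a root of unity of even order and $z$ is a power of $q$. Let $\cS$ be the space of finite complex linear combinations of the single sums
\[
q^{-s}\cZ(\xi;\zeta q^{8s})\qquad(s\in\Q_{>0},\ \xi\text{ and }\zeta\text{ roots of unity}),
\]
viewed as series in rational powers of $q$. For a character $\psi$ of $\Cl_M(K)$, put
\[
\Theta_\psi(q):=\sum_{\substack{\fa\subset\OO_K\\ (\fa,M)=1}}\psi(\fa)q^{N(\fa)}.
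\]

The field $F:=\Q(\sqrt2)$ has a special role. Each of its ideals has a generator of positive norm, unique up to sign and powers of $\eta:=3+2\sqrt2$. A character $\psi$ of $\Cl_M(F)$ therefore amounts to a character $\psi_0$ of $(\OO_F/M)^\times$ which is trivial on $-1$ and $\eta$. We factor $\psi_0=\prod_{p\mid M}\psi_p$ over the rational primes by the Chinese remainder theorem.

\begin{theorem}\label{thm3}
Let $K$ be a real quadratic field of discriminant $D$ and let $\psi$ be a character of $\Cl_M(K)$.
\begin{enumerate}
\item[(i)] Suppose that $K=F$ and $M$ is even. Then $\Theta_\psi\in\cS$ if and only if $\psi_p(\eta^2)=1$ for every prime $p\mid M$.
\item[(ii)] Suppose that $K\ne F$ and $2D\mid M$. Then $\Theta_\psi\in\cS$ if and only if
\begin{equation}\label{twist}
\psi(\fa')=\chi_8(N(\fa))\,\psi(\fa)\quad\text{for all $\fa$ prime to $M$.}
\end{equation}
\end{enumerate}
\end{theorem}

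A character satisfying \eqref{twist} does not factor through the norm. Every field $K\ne F$ has such a character, and on one progression the resulting identity is completely explicit. Write $\cZ(z;-q)=\sum c(k,e)z^kq^e$. For odd $k$ put $\chi_D^*(k):=\chi_D(k^*)$, where
\[
k^*\equiv-2\pmod d,\qquad k^*\equiv k\pmod{D/d},\qquad d=\gcd(k,D).
\]

\begin{theorem}\label{thm4}
Let $K\ne F$ be any real quadratic field, of discriminant $D$. For some power $M$ of $4D$ there is a character $\psi$ of $\Cl_M(K)$ satisfying \eqref{twist} such that, for all positive multiples $e$ of $D$,
\begin{equation}\label{thm4eq}
\sum_{\substack{\fa\subset\OO_K\\ N(\fa)=8e-1}}\psi(\fa)=2\sum_{k\ \mathrm{odd}}(-1)^{(k-1)/2}\chi_D^*(k)\,c(k,e).
\end{equation}
\end{theorem}

The mechanism is that one theta series can belong to three quadratic fields. This idea goes back to Hecke \cite{hecke2}, and Cohen \cite{cohen} noted it for $\sigma(q)$; see \cite{lr} for a recent study. The weight $\chi_D^*$ is a symbol of the kind introduced by R\'edei \cite{redei}. In terms of counting ideals we have the following.

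\begin{corollary}\label{cor1}
If $K\ne F$ and $\psi$ is as in Theorem \ref{thm4}, then each series
\[
\sum_{\substack{\psi(\fa)=\omega\\ N(\fa)\equiv m_0\ (P)}}q^{N(\fa)}
\]
is an element of $\cS$ plus a finite combination of the series \eqref{lambert}. If $p$ is prime and $j\ge0$, then $\sum_m r_A(m)q^m\in\cS$ for every $A\in\Cl_{4p^j}(F)$.
\end{corollary}

Our last statement makes these results concrete for the field of smallest discriminant, which is not covered in \cite{lo}.

\begin{corollary}\label{cor2}
Let $K=\Q(\sqrt5)$. Then
\begin{equation}\label{five1}
q^{-1}L_{5,1}(q^{16})=\frac12\sum_{\substack{\fa\subset\OO_K\\ N(\fa)\equiv15\ (16)}}q^{N(\fa)},
\qquad
q^{-9}L_{5,3}(q^{16})=\frac12\sum_{\substack{\fa\subset\OO_K\\ N(\fa)\equiv7\ (16)}}q^{N(\fa)}.
\end{equation}
Moreover, for all positive multiples $e$ of $5$,
\begin{equation}\label{five2}
\sum_{\substack{5y^2-x^2=8e-1\\ x\equiv1\ (5),\ |x|<2|y|}}(-1)^{y/4}\chi_{-8}(x)
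=2\sum_{k\ \mathrm{odd}}(-1)^{(k-1)/2}\chi_5^*(k)\,c(k,e).
\end{equation}
\end{corollary}

Section 2 contains a Bailey pair and the arithmetic facts that we need. The four theorems and two corollaries are proved in Section 3. Section 4 describes what remains open.

\section{Preliminaries}

Let $(\alpha_n,\beta_n)$ be a bounded Bailey pair relative to $1$ with $\alpha_0=\beta_0=0$. We use one limiting case of Bailey's lemma \cite[Chapter 3]{andrews}, namely
\begin{equation}\label{bailey}
\sum_{n\ge1}(q^2;q^2)_{n-1}(-q)^n\beta_n=\sum_{n\ge1}\frac{(-q)^n}{1-q^{2n}}\,\alpha_n .
\end{equation}
This is \cite[(3.2)]{lo}. We apply it to a pair containing an arbitrary sequence. The device of placing partial sums in $\alpha_n$ is taken from Lovejoy \cite{lo-lattice,lo-indef}, and we include a direct proof of the case that we need.

\begin{proposition}\label{pair}
For any $f:\Z\to\mathbb{C}$, the sequences
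\[
\alpha_n=(1-q^{2n})q^{n^2-n}\sum_{k=-n}^{n-1}f(k),
\qquad
\beta_n=\sum_{k=-n}^{n-1}\frac{q^{k^2+k}f(k)}{(q)_{n-k-1}(q)_{n+k}}
\]
form a Bailey pair relative to $1$.
\end{proposition}

\begin{proof}
Fix $n\ge1$. Put $T_r=q^{r^2-r}/((q)_{n-r}(q)_{n+r-1})$ for $1\le r\le n$, and $T_{n+1}=0$. Then
\[
T_r-T_{r+1}=\frac{q^{r^2-r}\bigl((1-q^{n+r})-q^{2r}(1-q^{n-r})\bigr)}{(q)_{n-r}(q)_{n+r}}
=\frac{(1-q^{2r})q^{r^2-r}}{(q)_{n-r}(q)_{n+r}}.
\]
For $0\le k\le n-1$, the coefficient of $f(k)$ on the right of \eqref{pairdef} is thus $\sum_{r=k+1}^n(T_r-T_{r+1})=T_{k+1}$. This is also its coefficient in $\beta_n$. Both coefficients are unchanged by $k\mapsto-k-1$.
\end{proof}

We now justify \eqref{lambert}. Since $x^n/(x)_{n+1}=\sum_r\qbin rn x^r$, the coefficient of $x^ry^s$ in $\mathcal{Y}(x,y;q)$ is
\[
\sum_n(-1)^nq^{\binom n2}(q)_n\qbin rn\qbin sn=q^{rs}.
\]
This is the classical identity that counts $r\times s$ matrices over $\mathbb{F}_q$ by rank. Hence
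\[
q^{ij}\,\mathcal{Y}(q^{Pi},q^{Pj};q^{P^2})=\sum_{r,s\ge0}q^{(i+Ps)(j+Pr)},
\]
and \eqref{lambert} follows because $\OO_K$ has $\sum_{d\mid m}\chi_D(d)$ ideals of norm $m$.

The next lemma is a form of \cite[Lemma 3]{adh} in which the unit need not be fundamental.

\begin{lemma}\label{domain}
Let $d$ be a positive nonsquare integer and let $\varepsilon=x_1+y_1\sqrt d>1$ have norm $1$. Put $\theta=dy_1/(x_1+1)$. Each orbit of $\langle\varepsilon\rangle$ on the numbers $\alpha=x+y\sqrt d\in\Q(\sqrt d)$ with $\alpha>0>\alpha'$ contains exactly one element with $-\theta y\le x<\theta y$.
\end{lemma}

\begin{proof}
We have $(\sqrt d+\theta)/(\sqrt d-\theta)=(1+\varepsilon)/(1+\varepsilon^{-1})=\varepsilon$. So the inequalities say that $\varepsilon^{-1}\le|\alpha/\alpha'|<\varepsilon$. Replacing $\alpha$ by $\varepsilon\alpha$ multiplies $|\alpha/\alpha'|$ by $\varepsilon^2$.
\end{proof}

We quote two consequences of Hecke's equidistribution theorem for primes.

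\begin{lemma}[\cite{hecke1}]\label{primes}
Every class in $\Cl_M(K)$ contains infinitely many integral ideals of prime norm. Let $g\in\OO_K$ be prime to $M$, and let $\pi$ run over the totally positive elements of $\OO_K$ with $\pi\equiv g\pmod M$ and $N(\pi)$ prime. Then the numbers $\log(\pi/\pi')$ are dense in $\mathbb{R}$.
\end{lemma}

Our last lemma moves a theta series from one field to another. It is well known (compare \cite{lr}), but we prove the exact version used below.

\begin{lemma}\label{transfer}
Let $K\ne E$ be real quadratic fields with quadratic characters $\chi_K$ and $\chi_E$, and let $M$ be divisible by every prime that ramifies in either. Let $\psi$ be a character of $\Cl_M(K)$ with $\psi(\fa')=\chi_E(N(\fa))\psi(\fa)$. Then for some $j\ge1$ there is a character $\varphi$ of $\Cl_{M^j}(E)$ with
\[
\varphi(\fb')=\chi_K(N(\fb))\varphi(\fb)\qquad\text{and}\qquad\Theta_\varphi=\Theta_\psi .
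\]
Moreover, $\varphi$ and $\psi$ have the same sign at the real places, and $\chi_K(n)\psi((n))=\chi_E(n)\varphi((n))$ for positive integers $n$ prime to $M$.
\end{lemma}

\begin{proof}
By class field theory we may view $\psi$ as a character of the absolute Galois group $G_K$. Its conjugate is $\psi'=\psi\chi_E$, which differs from $\psi$. Hence the representation $\rho=\Ind\psi$ of $G_\Q$ is irreducible, and $\rho\otimes\chi_E\cong\Ind\psi'\cong\rho$. It follows that $\rho|_{G_E}=\varphi\oplus\varphi'$ for two conjugate characters, and that $\rho\cong\Ind\varphi$. Also $\rho\otimes\chi_K\cong\rho$, and $\chi_K$ is nontrivial on $G_E$, so $\varphi'=\varphi\chi_K$.

Since $\rho$ is unramified at the primes not dividing $M$, so is $\varphi$. As $E$ is real, $\psi$ and $\psi'$ agree on complex conjugation, which therefore acts in $\rho$ as a scalar $\pm1$. This scalar is the sign of $\psi$ and of $\varphi$ at every real place. In particular $\varphi$ factors through some $\Cl_{M^j}(E)$.

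Comparing the Euler factors of $L(s,\psi)=L(s,\rho)=L(s,\varphi)$ at the primes $p\nmid M$ gives $\Theta_\varphi=\Theta_\psi$. The coefficients of $p^{-2s}$ in the reciprocals of these factors give the last assertion.
\end{proof}

\section{Proofs of Theorems \ref{thm1}--\ref{thm4} and Corollaries \ref{cor1} and \ref{cor2}}

Both $L_{t,a}(q)$ and $\cZ(z;q)$ come from a single identity. If $\sum_k|q^{k^2+k}f(k)|<\infty$, then the pair in Proposition \ref{pair} is bounded, and \eqref{bailey} gives
\begin{equation}\label{master}
\sum_{n\ge1}\sum_{k=-n}^{n-1}\frac{(q^2;q^2)_{n-1}(-q)^nq^{k^2+k}f(k)}{(q)_{n-k-1}(q)_{n+k}}
=\sum_{r\ge1}\sum_{k=-r}^{r-1}(-1)^rq^{r^2}f(k).
\end{equation}
The dependence on $k$ is free, but that on $r$ is rigid. A dissection can impose congruences on $r^2$ but not on $r$, so it cannot distinguish an element from its conjugate. We get around this by multiplying a given class by a prime ideal $\fl$ so that the product is its own conjugate. The multiples of $\fl$ and of $\fl'$ can then be counted together.

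\begin{proof}[Proof of Theorem \ref{thm1}]
In \eqref{master}, replace $q$ by $-q^t$ and then take $f(k)=q^{-(t-1)k^2-ak}$. The sequence $(-q^t)^{k^2+k}f(k)=q^{k^2+(t-a)k}$ is summable, so
\begin{equation}\label{hecke}
L_{t,a}(q)=\sum_{r\ge1}\sum_{k=-r}^{r-1}q^{tr^2-(t-1)k^2-ak}.
\end{equation}
(These quadratic forms also underlie the theta series in \cite[Theorem 1.2]{blr}.) Put $x=2(t-1)k+a$ and $y=2r$. If $e$ is the exponent in \eqref{hecke}, then
\[
4(t-1)e-a^2=\delta y^2-x^2 .
\]
As $0\le a<2t-2$, the range of $k$ becomes $-(t-1)y\le x<(t-1)y$.

The number $\delta+1$ lies strictly between $(t-1)^2$ and $t^2$. Hence $\varepsilon=2t-1+2\sqrt\delta$ generates the totally positive units of $\Z[\sqrt\delta]$. Multiplication by $\varepsilon$ sends $(x,y)$ to $((2t-1)x+2\delta y,\,2x+(2t-1)y)$, which preserves $x$ modulo $2t-2$ and $y$ modulo $2$. So the generators described in the theorem form one orbit of $\langle\varepsilon\rangle$ for each $\fa$. Lemma \ref{domain}, with $\theta=t-1$, now gives \eqref{thm1eq}.
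\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The ideal $\fl$ exists by Lemma \ref{primes}, and a suitable power of any nontrivial solution of Pell's equation gives $u+v\sqrt D$. Put $\varepsilon=(u+v\sqrt D)^2$ and
\[
Y=\{\beta\in\OO_K:\ \beta\equiv1\ (\mathrm{mod}\ M),\ N(\beta)=-\ell m\},\qquad Y^+=\{\beta\in Y:\beta>0\}.
\]
The map $\beta\mapsto(\beta)\fl^{-1}$ identifies the $U$-orbits in $Y\cap\fl$ with the integral ideals of norm $m$ in $A$. Thus $Y\cap\fl$ consists of $h\,r_A(m)$ orbits of $\langle\varepsilon\rangle$. Conjugation takes the negative elements of $Y\cap\fl$ bijectively to $Y^+\cap\fl'$, and it takes orbits to orbits. Therefore
\[
h\,r_A(m)=\#\bigl((Y^+\cap\fl)/\langle\varepsilon\rangle\bigr)+\#\bigl((Y^+\cap\fl')/\langle\varepsilon\rangle\bigr).
\]

Write $\beta=(x+y\sqrt D)/2$ with $x,y\in\Z$. Then $\beta\in1+M\OO_K$ if and only if $M\mid y$ and $x\equiv2+Dy\pmod{2M}$. Each $\beta\in Y^+$ lies in $\fl$ or in $\fl'$. It lies in both exactly when $\ell\mid\beta$, which is equivalent to $\ell\mid x$ because $\ell\nmid2D$. Lemma \ref{domain} applies with $\theta=Dv/u$. So $h\,r_A(m)$ is the number of integer pairs $(x,y)$ with
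\begin{equation}\label{pairs}
\begin{gathered}
Dy^2-x^2=4\ell m,\qquad y>0,\qquad M\mid y,\\
-Dvy\le ux<Dvy,\qquad x\equiv2+Dy\pmod{2M},
\end{gathered}
\end{equation}
where the pairs with $\ell\mid x$ are counted twice.

Now take $t=u^2$, so that $t-1=Dv^2$. For $0\le b<DvM$ put $a=2vb/M$. This is an even integer with $0\le a<2t-2$. To a term $(r,k)$ of \eqref{hecke}, with exponent $e$, attach
\[
X=DvMk+b,\qquad y=Mr.
\]
The triples $(b,r,k)$ correspond bijectively to the pairs $(X,y)$ with $y>0$, $M\mid y$ and $-Dvy\le X<Dvy$. Also
\[
DM^2e-b^2=Du^2y^2-X^2 .
\]
Hence $e=e_b$ if and only if $Du^2y^2-X^2=4u^2\ell m$. This forces $u\mid X$, and so it says that $X=ux$ with $Dy^2-x^2=4\ell m$.

In that case the conditions on $u$ and $v$ give $b\equiv x\pmod{2M}$, and show that $\ell\mid b$ if and only if $\ell\mid x$. Since $t$ is odd and $a$ is even, we have $e\equiv r\pmod2$, whence $DMe\equiv Dy\pmod{2M}$. The sum over $b$ in \eqref{thm2eq} thus counts the pairs \eqref{pairs} with the required weights. This proves \eqref{thm2eq}. The first assertion follows, because $e_b$ is linear in $m$ and the conditions on $b$ are periodic in $m$.
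\end{proof}

We turn to single sums. Take $f(k)=z^{k+1}q^{-\binom{k+1}2}$ in \eqref{master} and shift $k$ by $1$. The $q$-binomial theorem in the form
\[
\sum_{k=1-n}^{n}\qbin{2n-1}{n-k}z^kq^{\binom k2}=(-z)_n(-q/z)_{n-1}
\]
evaluates the inner sum on the left, and we obtain
\begin{equation}\label{Zhecke}
\cZ(z;q)=\sum_{r\ge1}\sum_{k=1-r}^{r}(-1)^rz^kq^{r^2-\binom k2}.
\end{equation}
Let $\cC=\{x+y\sqrt2\in F:|x|<y\}$. The terms of \eqref{Zhecke} are indexed by the elements
\begin{equation}\label{alpha}
\alpha=2k-1+2r\sqrt2
\end{equation}
of $\cC\cap(1+2\OO_F)$, and the exponent $e=r^2-\binom k2$ satisfies $N(\alpha)=1-8e$.

Put $\Oh=\prod_p(\OO_F\otimes\Z_p)$ and $\widehat F=\Oh\otimes\Q$. Let $\sigma_p$ be the automorphism of $\widehat F$ that conjugates the component at $p$ and fixes the others. Let $\eta_p\in\Oh^\times$ have component $\eta$ at $p$ and $1$ elsewhere. Then
\begin{equation}\label{etap}
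\sigma_p(\eta)=\eta\,\eta_p^{-2}.
\end{equation}
Call a function $\Phi:\widehat F\to\mathbb{C}$ \emph{admissible} if it is locally constant, has compact support, and is invariant under every $\sigma_p$. Set
\[
S(\Phi,s):=\sum_{\alpha\in\cC}\Phi(\alpha)q^{-sN(\alpha)}.
\]

\begin{lemma}\label{span}
\begin{enumerate}
\item[(a)] If $\Phi$ is admissible and supported on $1+2\Oh$, then $S(\Phi,s)\in\cS$ for all $s\in\Q_{>0}$.
\item[(b)] Every element of $\cS$ is a finite sum $\sum_sS(\Phi_s,s)$ over distinct squarefree positive integers $s$, where each $\Phi_s$ is admissible and $\Phi_s(-\alpha')=\Phi_s(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the coordinates \eqref{alpha}, $\Phi$ depends only on $k$ and $r$ modulo some even $P$. Suppose that two elements have the same $k$ and the same $e$ modulo $2P^2$. Then $r_1^2\equiv r_2^2\pmod{P^2}$. So $r_1\equiv\pm r_2$ modulo each prime power exactly dividing $P$, with a sign that may depend on the prime. By admissibility, $(-1)^r\Phi(\alpha)$ depends only on $(k,e)$ modulo $2P^2$. It is therefore a finite combination of the functions $\xi^k\zeta^e$, and (a) follows from \eqref{Zhecke}.

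(b) The function $(-1)^r\xi^k\zeta^e$ extends to an admissible function supported on $1+2\Oh$. So each generator of $\cS$ has the form $S(\Phi,s)$. Scaling $\alpha$ by a positive rational makes $s$ a squarefree integer, and we then collect the terms with equal $s$. Finally, the map $\alpha\mapsto-\alpha'$ preserves $\cC$ and the norm and commutes with each $\sigma_p$, so we may average over it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Sufficiency in} (i). Let $H$ be the subgroup of $(\OO_F/M)^\times$ generated by $-1$, $\eta$ and the $\eta_p^2$. By hypothesis $\psi_0$ is trivial on $H$. The elements of $H$ are congruent to $1$ modulo $2$, and $H$ is stable under each $\sigma_p$ by \eqref{etap}. Fix a coset $gH$, and let $A$ be the set of integral ideals whose generators of positive norm lie in $gH$. It suffices to show that $\sum_{\fa\in A}q^{N(\fa)}\in\cS$.

By Lemma \ref{primes} and multiplication by $1+\sqrt2$, there is a $\pi\equiv g^{-1}\pmod M$ in $\OO_F$ with $N(\pi)=-\ell$ for a prime $\ell\nmid M$. Let $\fa\in A$. The generators of $\pi\fa$ of negative norm lie in $H$ modulo $M$. By Lemma \ref{domain} exactly one of them lies in $\cC$; the boundary is avoided because $x$ is odd and $y$ is even. This gives a bijection from $A$ to the multiples of $\pi$ in $\cC$ which lie in $H$ modulo $M$. The map $\alpha\mapsto-\alpha'$ gives the same statement for $\pi'$. Hence
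\[
2\sum_{\fa\in A}q^{N(\fa)}=S(\Phi,1/\ell),\qquad
\Phi=\mathbf{1}_H\cdot\bigl(\mathbf{1}_{\pi\Oh}+\mathbf{1}_{\pi'\Oh}\bigr),
\]
where $\mathbf{1}_H$ is the indicator function of the preimage of $H$ in $\Oh$. The automorphism $\sigma_\ell$ exchanges the two summands of $\Phi$, and every other $\sigma_p$ fixes both. So Lemma \ref{span}(a) applies.

\emph{Necessity in} (i). Write $\Theta_\psi=\sum_sS(\Phi_s,s)$ as in Lemma \ref{span}(b). Choose a common multiple $P$ of $M$ and the integers $s$ such that each $\Phi_s$ is supported on $P^{-1}\Oh$ and constant on the cosets of $P\Oh$. Put
\[
B_s=\{\beta\in P^{-1}\OO_F:\ \beta>0,\ N(\beta)=-1/s\},
\qquad
\vartheta(\alpha)=\frac{\log|\alpha/\alpha'|}{2\log\eta}.
\]
Then $\vartheta(\eta)=1$, and $\cC$ consists of the $\alpha>0>\alpha'$ with $|\vartheta(\alpha)|<1/2$. The set $B=\bigcup_sB_s$ is a finite union of orbits of $\langle\eta\rangle$, so a bounded interval contains only finitely many points of $\vartheta(B)$. Moreover $\vartheta$ is injective on $B$. Indeed, if $\vartheta(\beta_1)=\vartheta(\beta_2)$, then $\beta_1/\beta_2$ is a positive rational with square $s_2/s_1$, and this forces $\beta_1=\beta_2$.

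Let $\pi\in\OO_F$ be totally positive with prime norm $\ell\nmid P$. If $\alpha\in\cC\cap P^{-1}\OO_F$ and $-sN(\alpha)=\ell$, then exactly one of $\alpha/\pi$ and $\alpha/\pi'$ lies in $B_s$. The map $\alpha\mapsto-\alpha'$ exchanges these two cases. Comparing coefficients of $q^\ell$ therefore gives
\begin{equation}\label{window}
\psi_0(g)+\psi_0(g')=2\sum_s\sum_{\substack{\beta\in B_s\\ |\vartheta(\beta)+\tau|<1/2}}\Phi_s(\beta g)
\end{equation}
for $g=\pi$ and $\tau=\vartheta(\pi)$. Both sides depend on $g$ only modulo $P^2$, and they are locally constant in $\tau$ outside the discrete set $\frac12-\vartheta(B)$. By Lemma \ref{primes}, \eqref{window} holds for all $g\in\Oh^\times$ and all $\tau$ outside that set.

As $\tau$ increases through $-\vartheta(\beta)-1/2$, the element $\beta$ enters the sum, $\eta\beta$ leaves it, and nothing else changes. The left side of \eqref{window} does not depend on $\tau$. Hence
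\[
\Phi_s(\eta\gamma)=\Phi_s(\gamma)\qquad\text{for all }\gamma\in B_s\Oh^\times .
\]
Every fractional ideal of $F$ has a positive generator of negative norm. So $B_s\Oh^\times$ is the set of $\gamma\in P^{-1}\Oh$ for which $sN(\gamma)\in\prod_p\Z_p^\times$, and this set is stable under each $\sigma_p$. On it, $\Phi_s$ is invariant under $\eta$ and $\sigma_p$, hence under $\eta_p^2$ by \eqref{etap}. The right side of \eqref{window} thus takes the same value at $g=\eta_p^2$ and at $g=1$. This gives $\psi_p(\eta^2)+\psi_p(\eta^2)^{-1}=2$, so $\psi_p(\eta^2)=1$.

\emph{Sufficiency in} (ii). By Lemma \ref{transfer}, $\Theta_\psi=\Theta_\varphi$ for a character $\varphi$ of some $\Cl_{M^j}(F)$ with $\varphi_0(g')=\chi_D(N(g))\varphi_0(g)$. Take $g=\eta_p$, which has norm $1$ and conjugate $\eta_p^{-1}$. We get $\varphi_p(\eta^2)=1$, and (i) applies.

\emph{Necessity in} (ii). A prime $\ell$ with $\chi_8(\ell)=-1$ occurs to an even power in every norm from $F$. By Lemma \ref{span}(b), the coefficient of $q^\ell$ in $\Theta_\psi$ vanishes for all but finitely many such $\ell$. If $\ell\nmid M$ splits in $K$ as $\fl\fl'$, this coefficient is $\psi(\fl)+\psi(\fl')$.

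Consider the characters $\kappa(\fa)=\psi(\fa')/\psi(\fa)$ and $\nu(\fa)=\chi_8(N(\fa))$ of $\Cl_{8M}(K)$. By the previous paragraph and Lemma \ref{primes}, $\kappa=-1$ on every class on which $\nu=-1$. Since $K\ne F$, the character $\nu$ is nontrivial, and so these classes generate the group. Hence $\kappa=\nu$, which is \eqref{twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
We first construct a character of $F$. Let $G=(\OO_F/4D)^\times$ and $G_1=\{\beta/\beta':\beta\in G\}$. If $\beta=x+y\sqrt2$ equals $\beta'$ in $G$, then $4D\mid2y$, so $N(\beta)\equiv x^2\pmod D$. Therefore
\begin{equation}\label{phidef}
\varphi(\beta/\beta'):=\chi_D(N(\beta))
\end{equation}
is a well-defined character of $G_1$. We have $-1\notin G_1$, since $x$ is odd and so $\beta+\beta'=2x$ is not divisible by $4$. Extend $\varphi$ to $G$ in such a way that $\varphi(-1)=1$.

Taking $\beta=1+\sqrt2$ in \eqref{phidef} gives $\varphi(-\eta)=\chi_D(-1)=1$. Thus $\varphi(1+\sqrt2)=\pm1$. If the sign is negative, multiply $\varphi$ by $\chi_{-4}\circ N$, which is trivial on $\pm G_1$. Now $\varphi$ is trivial on all units. So $(\alpha)\mapsto\varphi(\alpha)$ is a character of $\Cl_{4D}(F)$ with trivial sign at the real places, and $\varphi(\fb')=\chi_D(N(\fb))\varphi(\fb)$. Lemma \ref{transfer}, applied from $F$ to $K$, gives a character $\psi$ satisfying \eqref{twist} with $\Theta_\psi=\Theta_\varphi$.

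Let $D\mid e$. A solution of $x^2-2y^2=1-8e$ has $x$ odd and $y$ even. By Lemma \ref{domain}, the ideals of $\OO_F$ of norm $8e-1$ correspond to the elements $\alpha\in\cC$ of the form \eqref{alpha} with $r^2-\binom k2=e$. The map $\alpha\mapsto-\alpha'$ replaces $k$ by $1-k$. It preserves $\varphi(\alpha)$, since $N(\alpha)\equiv1\pmod D$. So the left side of \eqref{thm4eq} is twice the sum of $\varphi(\alpha)$ over the $\alpha$ with $k$ odd.

Fix such an $\alpha$. The element $\beta=(1+\alpha)/2=k+r\sqrt2$ satisfies
\[
N(\beta)=k-2e,\qquad\alpha\beta'-\beta=-4e .
\]
At each prime of $4D$ not dividing $k$, it is thus a unit with $\alpha=\beta/\beta'$ in the corresponding factor of $G$. A prime $p$ dividing both $k$ and $D$ is odd and divides $4D$ exactly once. It also divides $r$, because $2r^2=2e+k^2-k$. Hence
\[
\alpha\equiv-1=\sqrt2/(\sqrt2)'\pmod p,\qquad N(\sqrt2)=-2 .
\]
By the Chinese remainder theorem and \eqref{phidef}, we conclude that $\varphi(\alpha)=\chi_D^*(k)$. Finally, \eqref{Zhecke} shows that $c(k,e)=(-1)^{r+e}=(-1)^{(k-1)/2}$ for these $k$, and that $c(k,e)=0$ for all other odd $k$. This proves \eqref{thm4eq}.
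\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The indicator function of the condition $\psi(\fa)=\omega$ is a linear combination of the powers $\psi^j$. For odd $j$, the character $\psi^j$ satisfies \eqref{twist}, so $\Theta_{\psi^j}\in\cS$. Restricting the exponents to a progression imposes a periodic condition on $e$ in \eqref{Zhecke}, and so it preserves $\cS$. For even $j$, use $\psi(\fa)^2=\chi_8(m)\psi((m))$, where $m=N(\fa)$. This is periodic in $m$, so these powers contribute combinations of the series \eqref{lambert}.

For the second statement, note that $\eta^2=17+12\sqrt2\equiv1\pmod4$. Every character of $\Cl_{4p^j}(F)$ therefore has at most one local factor that could be nontrivial at $\eta^2$. As $\psi_0(\eta^2)=1$, that factor is trivial there as well. Now apply Theorem \ref{thm3}(i) and orthogonality of characters.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
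The field $K$ has class number one. Its fundamental unit has norm $-1$, generates the group $(\OO_K/2)^\times$ of order $3$, and has sixth power $9+4\sqrt5$. So an ideal $\fa$ of odd norm has a generator $\gamma=x+y\sqrt5\in\Z[\sqrt5]$ of negative norm, unique up to sign and powers of $9+4\sqrt5$. We have $N(\fa)\equiv7\pmod8$ exactly when $x$ is odd and $4\mid y$, and then $N(\fa)\equiv-x^2\pmod{16}$. If we take $y>0$, then $x$ modulo $8$ depends only on $\fa$, and it changes sign when $\fa$ is replaced by $\fa'$. Theorem \ref{thm1} with $t=5$ now gives \eqref{five1}.

Let $5\mid e$. By Lemma \ref{domain}, the pairs $(x,y)$ in \eqref{five2} give one generator $\gamma$ for each ideal of norm $8e-1$. It remains to evaluate the character $\psi$ constructed in the proof of Theorem \ref{thm4}. Its sign at the real places is trivial, so $\psi((\gamma))=\psi_2(\gamma)\psi_5(\gamma)$ for characters $\psi_p$ of $(\OO_K\otimes\Z_p)^\times$. By \eqref{twist}, local units $\beta$ satisfy
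\[
\psi_2(\beta/\beta')=\chi_8(N(\beta)),\qquad\psi_5(\beta/\beta')=1 .
\]
Let $\mu\in\Z_2\times\Z_5$ be the square root of $1-8e$ with $\mu\equiv1\pmod{20}$. The last assertion of Lemma \ref{transfer} gives $\psi_2(\mu)\psi_5(\mu)=\chi_8(\mu)$. This equals $\chi_8(x)$, since $\mu^2\equiv x^2\pmod{16}$.

Next, $\gamma/\mu=\beta/\beta'$ with $\beta=(\mu+\gamma)/2$. This $\beta$ is a unit at $5$, so $\psi_5(\gamma/\mu)=1$. If $x\equiv1\pmod4$, then it is also a unit at $2$, and
\[
N(\beta)=\mu^2+\frac{5\mu y^2}{2(x+\mu)}\equiv1+\frac{y^2}4\pmod 8 .
\]
Thus $\psi_2(\gamma/\mu)=(-1)^{y/4}$. If $x\equiv3\pmod4$, apply the same calculation at $2$ to $-\gamma$, and use $\psi_2(-1)=\chi_8(N(\sqrt5))=-1$. In both cases $\psi((\gamma))=(-1)^{y/4}\chi_{-4}(x)\chi_8(x)$, and \eqref{five2} follows from \eqref{thm4eq}.
\end{proof}

\section{Questions for further study}

Theorem \ref{thm2} shows that two summations always suffice. We have not decided whether one always does. Is $\sum_m r_A(m)q^m$ a finite combination of $q$-hypergeometric single sums for every class $A$? Theorem \ref{thm3} shows that specializations of $\cZ(z;q)$ alone cannot achieve this, but it says nothing about other single sums. The cubic class characters of $\Q(\sqrt{229})$ would be a first test.

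A class in $\Cl_M(K)$ is a union of at most two narrow ray classes, and our results do not separate the two. The difference of their generating functions is one of Hecke's holomorphic forms of weight one \cite{hecke2}. Is there an equally uniform family of double sums for these?

Finally, Lovejoy and Osburn asked for partition-theoretic interpretations of their series. If $(-q)^n$ is replaced by $q^n$ in the summand of $\cZ(z;q)$, one gets $(1+z)q$ times the rank generating function for the odd-balanced unimodal sequences of Kim, Lim and Lovejoy \cite{kll}. The right side of \eqref{thm4eq} is therefore a signed count of these sequences. Can \eqref{Zhecke} be proved by a sign-reversing involution on them?

\end{document}
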